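\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\La}{\Lambda}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\dfn}[1]{{\textbf{#1}}}

\begin{document}

\title{An Alexander theorem for Legendrian links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Legendrian links in the standard contact $\R^3$ are $(-1)$-closures of positive braids: they are the links having a graded front with no crossing of degree less than $-1$. The links having a front with no crossing of negative degree are exactly the $(-1)$-closures of positive braids divisible by the half twist. It follows that every positive link is the closure of a positive braid times one negative half twist, and has an exact Lagrangian filling given by a Legendrian weave. We also answer a question of Hughes and Ma by exhibiting orientably fillable Legendrian knots that are not $(-1)$-closures.
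\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about exact Lagrangian fillings of Legendrian links concerns one class of boundaries, the $(-1)$-closures $\La(\beta)$ of positive braids $\beta$ \cite{CasalsNg}. These are the links that bound Legendrian weaves in the disk \cite{CasalsZaslow}. When $\beta$ is divisible by the half twist $\Delta$, their augmentations are described by braid varieties \cite{CGGS,ACHLLW}, which carry cluster structures \cite{CGGLSS}; see \cite{Casals} for a survey. To apply any of this to a given link, one must first present it as a $(-1)$-closure.

Every smooth link is a closed braid by Alexander's theorem, and so is every transverse link \cite{Bennequin}. For Legendrian links, presentations as $(-1)$-closures have been found one family at a time. Examples are rainbow closures \cite[Proposition 6.4]{STWZ} and positroid links \cite{CGGSpositroid}. Hughes and Ma \cite{HughesMa} proved that a $3$-braid closure is orientably fillable exactly when it is quasipositive and some conjugate of the braid has Garside infimum at least $-2$. The fillable representatives they construct are all $(-1)$-closures, and they ask whether any orientably fillable Legendrian link fails to be one \cite[Question 1.6]{HughesMa}.

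In this paper we characterize the $(-1)$-closures among all Legendrian links, with no restriction on the braid index or on fillability. Recall that a Maslov potential on a front assigns an integer degree to each crossing; see Section~\ref{ssec:fronts}. We call a front with such a potential \dfn{graded}.

\begin{theorem}\label{thm:main}
For an oriented Legendrian link $\La\subset(\R^3,\xi_{\mathrm{st}})$, the following are equivalent.
\begin{enumerate}
\item $\La$ is Legendrian isotopic to the $(-1)$-closure of a positive braid.
\item $\La$ has a graded front whose Maslov potential takes only the values $0$ and $1$.
\item $\La$ has a graded front in which every crossing has degree at least $-1$.
\end{enumerate}
\end{theorem}

Condition (2) is the binary Maslov potential condition of \cite{STZ}. Condition (3) bounds the degrees on one side only, and it puts no bound on the potential. Raising the bound by one singles out the links to which the theory of braid varieties applies.

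\begin{theorem}\label{thm:nonneg}
An oriented Legendrian link is Legendrian isotopic to $\La(\beta\Delta)$ for some positive braid $\beta$ if and only if it has a graded front with no crossing of negative degree. If the front has $n$ left cusps, then $\beta$ can be taken in $\Br_n^+$.
\end{theorem}

The proofs are algorithms that turn the front into the braid. Smoothly, $\La(\beta)$ is the closure of $\beta\Delta^{-2}$. So the two theorems give the Garside thresholds $-2$ and $-1$ of \cite{HughesMa} a meaning in every braid index. We write $|b|$ for the exponent sum of a braid $b$.

\begin{corollary}\label{cor:garside}
Let $K$ be an oriented link type, $t$ an integer and $d\in\{0,1\}$. Then $K$ is the closure of a braid $b\in\Br_n$, for some $n$, with $\inf b\geq -1-d$ and $|b|-n=t$ if and only if $K$ has a graded front with $\tb=t$ whose crossings all have degree at least $-d$.
\end{corollary}

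Theorem~\ref{thm:nonneg} also produces weave fillings of links that are not given as braids.

\begin{corollary}\label{cor:weave}
Suppose that $\La$ has a graded front with no crossing of negative degree and admits an oriented normal ruling. Then $\La$ has an exact Lagrangian filling that is the Lagrangian projection of a Legendrian weave. In particular, this holds whenever $\La$ has such a front and is orientably fillable.
\end{corollary}

Hayden and Sabloff \cite{HaydenSabloff} proved that positive links are fillable, although many of them are not closures of positive braids. Our next result shows that one negative half twist always suffices. It refines, for positive diagrams, Yamada's theorem \cite{Yamada} that a diagram can be braided without changing its writhe or its number of Seifert circles.

\begin{theorem}\label{thm:positive}
Let $K$ have a positive diagram with $s$ Seifert circles. Then $K$ is the closure of $\beta\Delta^{-1}$ for some $\beta\in\Br_s^+$ whose Demazure product is the longest permutation. The Legendrian $\La(\beta\Delta)$ is a max-tb representative of $K$, and it is filled by a Legendrian weave.
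\end{theorem}

The degree bound in Theorem~\ref{thm:main} is a real restriction, even for fillable links. This answers the question of Hughes and Ma.

\begin{theorem}\label{thm:examples}
There are infinitely many orientably fillable Legendrian knots that are not $(-1)$-closures of positive braids. There is also an orientably fillable two-component link type none of whose max-tb representatives is a $(-1)$-closure.
\end{theorem}

On the other hand, every Legendrian link whose components have rotation number zero becomes a $(-1)$-closure after finitely many double stabilizations; see Corollary~\ref{cor:stab}.

\begin{remark}
By Ng's resolution \cite{Ng03}, condition (3) of Theorem~\ref{thm:main} implies that $\La$ can be isotoped to have no Reeb chords of degree less than $-1$. We do not know whether the converse holds, and our hypotheses always concern crossings of a front. We also do not decide which $(-1)$-closures are fillable beyond the case covered by Corollary~\ref{cor:weave}.
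\end{remark}

The paper is organized as follows. Section~\ref{sec:background} sets up a calculus of fronts and collects the facts that we need about $(-1)$-closures, rulings and fillings. In Section~\ref{sec:normal} we move all crossings of degree $-1$ to the far left of a front; the key step is the local isotopy of Lemma~\ref{lem:bigon}. In Section~\ref{sec:braiding} we reduce the range of the Maslov potential and prove Theorems~\ref{thm:main} and~\ref{thm:nonneg}. Section~\ref{sec:weaves} treats weave fillings and positive links, and Section~\ref{sec:examples} proves Theorem~\ref{thm:examples}.

\section{Background}\label{sec:background}

\subsection{Positive braids}

Let $\Br_n^+\subset\Br_n$ be the monoid generated by $\sigma_1,\dots,\sigma_{n-1}$, and let $\Delta$ be the positive half twist. We have $\Delta\Br_n^+=\Br_n^+\Delta$. The \dfn{Garside infimum} $\inf b$ is the largest $m$ such that $b\Delta^{-m}\in\Br_n^+$.

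A \dfn{permutation braid} is a positive braid in which any two strands cross at most once. It is determined by its permutation, so we may perform its crossings in any order that realizes this permutation.

The \dfn{Demazure product} $\delta(\beta)\in S_n$ is the permutation obtained by reducing $\beta\in \Br_n^+$ with braid relations and the moves $\sigma_i^2\to\sigma_i$. In the Bruhat order it is the maximum of the permutations of the subwords of $\beta$. We write $w_0$ for the longest permutation.

\subsection{Legendrian links in $\R^3$}\label{ssec:fronts}

We use the contact form $dz-y\,dx$ and draw fronts in the $xz$-plane; all links are oriented. A \dfn{tangle} is the part of a generic front between two vertical lines. Number the strands from the top. A tangle is then a word, read from left to right, in three kinds of letters:
\begin{itemize}
\item $\ell_i$, a left cusp creating strands $i$ and $i+1$;
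\item $r_i$, a right cusp joining strands $i$ and $i+1$;
\item $x_i$, a crossing of strands $i$ and $i+1$.
\end{itemize}
We write $\ell$, $r$, $x$ for these pieces with no other strands, $1_n$ for $n$ parallel strands, and $T\otimes T'$ for $T$ placed above $T'$. We write $T^*$ for the reflection of $T$ in a vertical line, with the reflected orientation. Positive braids are regarded as tangles by $\sigma_i\mapsto x_i$.

The notation $T\cong T'$ means Legendrian isotopy relative to the ends. Letters that involve different strands commute, up to renumbering, and we have the Legendrian Reidemeister moves
\begin{gather*}
\ell_{i+1}x_ir_{i+1}\cong 1\cong \ell_ix_{i+1}r_i, \tag{R1}\\
\begin{aligned}
\ell_{i+1}x_ix_{i+1}&\cong\ell_i, &\qquad \ell_ix_{i+1}x_i&\cong\ell_{i+1},\\
x_ix_{i+1}r_i&\cong r_{i+1}, & x_{i+1}x_ir_{i+1}&\cong r_i,
\end{aligned}\tag{R2}\\
x_ix_{i+1}x_i\cong x_{i+1}x_ix_{i+1}. \tag{R3}
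\end{gather*}

Moving to the right through a crossing, one strand \dfn{descends} and the other \dfn{ascends}. A \dfn{Maslov potential} $\mu$ assigns an integer to each arc between cusps. It is even on the arcs oriented to the right, and at each cusp it is larger by one on the upper arc. A potential exists exactly when every component has rotation number zero. The \dfn{degree} of a crossing is
\[
\mu(\text{descending strand})-\mu(\text{ascending strand}),
\]
and the \dfn{level} of a cusp is the potential of its lower arc. A graded tangle is \dfn{nonnegative} if none of its crossings has negative degree. Isotopies of graded tangles are understood to carry the potential along.

A strand can be passed across any tangle.

\begin{lemma}\label{lem:pass}
If $T$ has $p$ left ends and $q$ right ends, then
\begin{align*}
x_1\cdots x_p\,(T\otimes 1_1)&\cong(1_1\otimes T)\,x_1\cdots x_q,\\
x_p\cdots x_1\,(1_1\otimes T)&\cong(T\otimes 1_1)\,x_q\cdots x_1.
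\end{align*}
\end{lemma}

\begin{proof}
When $T$ is a single letter, this is (R2) or (R3). The general case follows by concatenation.
\end{proof}

The \dfn{$m$-copy} of a Legendrian arc is the union of $m$ small translates of it in the $z$-direction. An isotopy of tangles induces an isotopy of the tangles obtained by taking the $m$-copy of one arc.

\subsection{$(-1)$-closures}

Let $L_n$ be the $n$-copy of $\ell$. Explicitly, start with $\ell^{\otimes n}$, whose right ends are $u_1,v_1,\dots,u_n,v_n$, and follow it by the permutation braid that rearranges these as $u_1,\dots,u_n,v_1,\dots,v_n$. Thus $v_a$ descends across $u_b$ exactly when $a<b$. Put $R_n=L_n^*$, and let $N_n=\ell_1\ell_2\cdots\ell_n$ consist of $n$ nested left cusps.

The \dfn{$(-1)$-closure} of $\beta\in\Br_n^+$ is
\[
\La(\beta)=L_n\,(1_n\otimes\beta)\,R_n,
\]
with the strands of $\beta$ oriented to the right. Its smooth type is the closure of $\beta\Delta^{-2}$, and $\tb(\La(\beta))=|\beta|-n^2$. We give the strands of $\beta$ potential $0$ and the upper strands potential $1$. The crossings of $L_n$, $\beta$ and $R_n$ then have degrees $-1$, $0$ and $1$, respectively.

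The next three lemmas are familiar properties of Legendrian satellites of the unknot; compare \cite{NgTraynor} and \cite[Proposition 6.4]{STWZ}. We include proofs because we need the exact formulas.

\begin{lemma}\label{lem:nest}
We have
\[
L_n(1_n\otimes L_m\otimes 1_n)\cong L_{n+m}(1_{n+m}\otimes X),
\]
where $X$ is the permutation braid in which the top $n$ of its $n+m$ strands descend across the other $m$. Moreover, $N_n\cong L_n(1_n\otimes\Delta)$.
\end{lemma}

\begin{proof}
The right side is $L_n\otimes L_m$ followed by the descent of the $n$ lower strands of $L_n$ across all $2m$ strands of $L_m$. Lemma~\ref{lem:pass} identifies this with the left side. The second statement follows by induction, taking the outer tangle to be $L_1$.
\end{proof}

\begin{lemma}\label{lem:slide}
If $T$ has $p$ left ends and $q$ right ends, then
\[
L_p(1_p\otimes T)\cong L_q(T^*\otimes 1_q).
\]
In particular, $N_n\cong L_n(\Delta\otimes 1_n)$.
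\end{lemma}

\begin{proof}
The statement is preserved by concatenation, so we may assume that $T$ is one letter. Write $L_2=\ell_1\ell_3x_2\cong\ell_1\ell_1x_2$. By (R2) and (R1),
\[
L_2x_3\cong\ell_1\ell_2\cong L_2x_1,\qquad L_2r_3\cong\ell_1\cong L_2r_1.
\]
These are the cases $T=x$, $r$ and $\ell$.

For a letter in position $i$, perform the crossing of $v_i$ with $u_{i+1}$ first in $L_n$. Then $L_n$ is $\ell^{\otimes(i-1)}\otimes L_2\otimes\ell^{\otimes(n-i-1)}$ followed by a braid in which each of the pairs $(u_i,u_{i+1})$ and $(v_i,v_{i+1})$ travels as a unit. Move the letter back through this braid by Lemma~\ref{lem:pass}, apply the case already proved, and move the resulting letter forward.
\end{proof}

\begin{lemma}\label{lem:flip}
A closed front and its reflection represent Legendrian isotopic oriented links. If $T$ has $n$ ends on each side, then
\[
L_n(1_n\otimes T)R_n\cong L_n(T\otimes 1_n)R_n
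\]
as oriented links, where $T$ has the same orientation on both sides.
\end{lemma}

\begin{proof}
The reflection lifts to $(x,y,z)\mapsto(-x,-y,z)$. In the coordinates $(x,y,z-xy/2)$ the contact form is invariant under all rotations of the $xy$-plane, so this map is contact isotopic to the identity. By Lemma~\ref{lem:slide}, the left side is isotopic to $L_n(T^*\otimes 1_n)R_n$. The reflection of this front is the right side.
\end{proof}

\subsection{Rulings and exact Lagrangian fillability}\label{ssec:rulings}

A \dfn{normal ruling} of a front is a set of crossings, called \dfn{switches}, with the following properties. Smoothing the switches horizontally splits the front into \dfn{eyes}, each formed by two paths that run from a left cusp to a right cusp and meet nowhere else. Each switch joins two different eyes, which are nested or disjoint near the switch. The ruling is \dfn{oriented} if all switches have even degree, and \dfn{graded} if they all have degree zero.

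An oriented Legendrian link is \dfn{orientably fillable} if it is the oriented boundary of an embedded exact Lagrangian surface in the symplectization. We use the following known results.
\begin{enumerate}
\item[(F1)] The number of oriented rulings is a Legendrian isotopy invariant. For a knot with rotation number zero, so is the number of graded rulings \cite{ChekanovPushkar}.
\item[(F2)] An orientably fillable link has an oriented ruling \cite{HaydenSabloff}, and a link with a ruling has maximal $\tb$ in its smooth type \cite{Rutherford}.
\item[(F3)] If $\delta(\beta)=w_0$, then $\La(\beta\Delta)$ has an exact Lagrangian filling that is the Lagrangian projection of a Legendrian weave \cite{CasalsZaslow,CGGLSS}; see also \cite[Section 2.4]{HughesMa}.
\end{enumerate}

\section{Normal Forms of Graded Fronts}\label{sec:normal}

A \dfn{source} of level $k$ and width $n$ is the tangle $L_n$, with potential $k+1$ on its upper $n$ strands and $k$ on its lower $n$ strands. A \dfn{nested source} is $N_n$ with the same potentials. A single left cusp is both a source and a nested source.

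A \dfn{stack} consists of sources of distinct levels placed one above another, with the levels decreasing from top to bottom. The potentials of the right ends of a stack weakly decrease from top to bottom.

A graded tangle with no left ends is \dfn{normal} if it is isotopic to $AW$, where $A$ is a stack and $W$ is a nonnegative tangle with no left cusps. It is \dfn{strongly normal} if this holds with nested sources in place of sources. The \dfn{width} of such a presentation is the sum of the widths of its sources.

Appending a right cusp or a crossing of nonnegative degree clearly preserves both properties. We now show that appending a left cusp does too, and that appending a crossing of degree $-1$ preserves normality.

\subsection{Moving cusps}

\begin{lemma}\label{lem:source}
Let $F$ be normal, and let $F'$ be obtained by inserting a source $B$ to the right of $F$, in any gap of its strands. Then $F'$ is normal. The same holds for strongly normal tangles and nested sources. In both cases the widths add, and the only level that can be new is that of $B$.
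\end{lemma}

\begin{proof}
Let $B$ have level $k$. Lemma~\ref{lem:pass} gives two moves, each of which adds only crossings of nonnegative degree to the right of $B$.
\begin{enumerate}
\item[(a)] If the strand just above $B$ has potential at most $k$, we may start $B$ above that strand and let the strands of $B$ descend across it.
\item[(b)] If the strand just below $B$ has potential at least $k+1$, we may start $B$ below that strand and let it descend across the strands of $B$.
\end{enumerate}

Write $F\cong AW$ and move $B$ to the left through the letters of $W$. It commutes with each letter, unless the letter is a crossing and $B$ lies between its two outgoing strands. In that case let $a$ be the upper outgoing strand and $b$ the lower one. Since $b$ descended, $\mu(b)\geq\mu(a)$. Hence either $\mu(a)\leq k$ or $\mu(b)\geq k+1$. So (a) or (b) applies, and afterwards $B$ commutes with the crossing.

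Eventually $B$ lies immediately to the right of $A$, where the potentials weakly decrease. Using (a) or (b), move it to the gap that has all potentials above it at least $k+1$ and all potentials below it at most $k$. If $A$ has no source of level $k$, we now have a stack. Otherwise $B$ lies between the upper and lower strands of that source. Two nested sources in this position form a nested source. By Lemma~\ref{lem:nest}, two sources in this position form a source followed by crossings of degree zero.
\end{proof}

\begin{lemma}\label{lem:right}
In a nonnegative tangle, a right cusp can be moved to the right of the next crossing by adding crossings of nonnegative degree before the cusp. Hence a nonnegative tangle with no left cusps is isotopic to a nonnegative word of crossings followed by a word of right cusps.
\end{lemma}

\begin{proof}
The cusp commutes with the crossing unless it lies between the descending strand $a$ and the ascending strand $b$. Let $k$ be its level. Since $\mu(a)\geq\mu(b)$, either $\mu(a)\geq k+1$ or $\mu(b)\leq k$. Use (R2) to move the cusp up across $a$ in the first case and down across $b$ in the second. The two new crossings have nonnegative degree, and the cusp now commutes with the given crossing. For the last statement, move the cusps one at a time, starting with the rightmost.
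\end{proof}

\begin{lemma}\label{lem:sort}
Let $W$ be a nonnegative word of crossings, and suppose that the potentials of its left ends weakly decrease from top to bottom. Then $W\cong P\Sigma$, where all crossings of $P$ have degree zero, and $\Sigma$ is a permutation braid in which strands of equal potential do not cross. All crossings of $\Sigma$ have positive degree.
\end{lemma}

\begin{proof}
The last statement is automatic, since the strand of larger potential starts on top. We prove the rest by induction, appending a crossing $x_i$ to $P\Sigma$.

If $x_i$ has positive degree, then its strand of larger potential started above the other one and is still above it. The two strands have not crossed in $\Sigma$, so $\Sigma x_i$ has the required form.

If $x_i$ has degree zero, then its two strands do not cross in $\Sigma$. They are adjacent at the left end of $\Sigma$, because a strand between them would have the same potential and would stay between them. So $\Sigma x_i\cong x_j\Sigma$ for some crossing $x_j$ of degree zero, which we add to $P$.
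\end{proof}

\subsection{Removing crossings of degree $-1$}

Consider a strand of potential $k+1$ lying just above $m$ strands of potential $k$. Let $\Gamma_m=x_1\cdots x_m\,x_m\cdots x_1$ be the tangle in which the first strand descends across the others and then ascends back. It has $m$ crossings of degree $-1$. The following isotopy trades them for a source.

\begin{lemma}\label{lem:bigon}
We have $\Gamma_m\cong(1_1\otimes L_{m+1}\otimes 1_m)\,Z_m$, where $L_{m+1}$ is a source of level $k$ and $Z_m$ is a nonnegative tangle with no left cusps.
\end{lemma}

\begin{proof}
Suppose first that $m=1$. Then $\Gamma_1=x_1^2$ and $1_1\otimes L_2\otimes 1_1=\ell_2\ell_4x_3$. The right ends of the latter have potentials $k+1,k+1,k+1,k,k,k$. Put
\[
Z=x_1x_2x_3\;x_5x_4x_3x_2\;r_5r_1 .
\]
Thus the top strand descends three places, the bottom strand ascends four places, and two right cusps close off the outer pairs. The crossings of $Z$ have degrees $0,0,1,0,1,0,1$, in order. Just before the cusps the potentials are $k+1,k,k+1,k,k+1,k$, so $Z$ is graded and nonnegative.

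The third and fourth strands travel through $Z$ side by side and become its two right ends. By (R3), therefore,
\begin{equation}\label{eq:commute}
x_3Z\cong Zx_1 .
\end{equation}
Next, we compute
\begin{align*}
\ell_2\ell_3x_4\,Z
&\cong \ell_2\ell_3x_1x_2\,x_4x_3\,(x_5x_4r_5)\,x_3x_2r_1 &&\text{by commutation}\\
&\cong \ell_2\ell_3x_1x_2\,(x_4x_3r_4)\,x_3x_2r_1 &&\text{by (R2)}\\
&\cong \ell_2x_1\,(\ell_3x_2r_3)\,x_3x_2r_1 &&\text{by (R2) and commutation}\\
&\cong \ell_2x_3\,(x_1x_2r_1) &&\text{by (R1) and commutation}\\
&\cong \ell_2x_3r_2\cong 1_2 &&\text{by (R2) and (R1).}
\end{align*}
Finally, $\ell_4\cong\ell_3x_4x_3$ by (R2). Together with \eqref{eq:commute}, this gives
\[
\ell_2\ell_4x_3\,Z\cong\ell_2\ell_3x_4\,x_3^2\,Z\cong\ell_2\ell_3x_4\,Z\,x_1^2\cong x_1^2 .
\]

For general $m$, take the $m$-copy of the arc whose ends have potential $k$, and give all copies the potential of the original arc. Then $\Gamma_1$ becomes $\Gamma_m$. The copied arc contains the upper cusp of $L_2$, so $L_2$ becomes $L_{m+1}$. Each crossing of $Z$ becomes a block of crossings of the same degree, and the cusp $r_1$ becomes $R_m$, whose crossings have degree $1$. Hence $Z$ becomes a nonnegative tangle $Z_m$ with no left cusps.
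\end{proof}

A crossing of degree $-1$ need not lie in a copy of $\Gamma_1$, since right cusps may be in the way. For this reason we prove a statement about several crossings at once.

\begin{proposition}\label{prop:ascend}
Let $F$ be normal. Let $c$ be a right end of $F$ of potential $k+1$, and let $E$ be a block of consecutive right ends just above $c$, all of potential at least $k$. Let $Y$ be the tangle in which $c$ ascends across $E$. Then $FY$ is normal.
\end{proposition}

\begin{proof}
Write $F\cong AW$. We use induction on the number of right cusps of $W$.

Suppose that $W$ has a right cusp. By Lemma~\ref{lem:right} we may assume that its last letter is a right cusp, of level $j$ say. There are three cases.
\begin{itemize}
\item If the cusp lies above $E$ or below $c$, then it commutes with $Y$.
\item If it lies between the top strand of $E$ and $c$, and $j\geq k$, use (R2) to extend it to the right of $Y$. Then $c$ also ascends across the two strands of the cusp. These have potential at least $k$, and we add them to $E$.
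\item If it lies between the top strand of $E$ and $c$, and $j\leq k-1$, use (R2) to move it above $E$. The strands of $E$ that it passes descend across its two strands, whose potentials are at most $k$. The new crossings therefore have nonnegative degree, and the cusp now commutes with $Y$.
\end{itemize}
In each case $FY$ is isotopic to $AW'Y'$ followed by a right cusp. Here $W'$ is nonnegative, has no left cusps and has fewer right cusps than $W$, and $Y'$ is of the same kind as $Y$. By induction, $FY$ is normal.

Now suppose that $W$ consists of crossings, and write $W\cong P\Sigma$ as in Lemma~\ref{lem:sort}. The strands of $E\cup\{c\}$ are consecutive at the right end of $\Sigma$, so we may perform the crossings among them last. This gives $\Sigma\cong\Sigma_1\Sigma_2$, where $\Sigma_2$ involves only these strands and no two of them cross in $\Sigma_1$. At the left end of $\Sigma_2$ their potentials weakly decrease.

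Let $m$ be the number of strands of $E$ of potential $k$. Strands of equal potential do not cross in $\Sigma_2$, and $c$ ends at the bottom of the block. Hence $c$ starts $\Sigma_2$ just above these $m$ strands, and they are the only strands that it crosses. Performing its crossings first, we get $\Sigma_2\cong D\Sigma_3$, where $c$ descends across the $m$ strands in $D$, and $\Sigma_3$ involves only $E$.

By Lemma~\ref{lem:pass}, we may let $c$ ascend across $E$ before $\Sigma_3$ instead of after it. It then ascends first across the same $m$ strands, which together with $D$ gives $\Gamma_m$. It next ascends across strands of potential at least $k+1$, which gives crossings of nonnegative degree. Thus
\[
FY\cong AP\Sigma_1\,\Gamma_m\,V,
\]
where $V$ is a nonnegative word of crossings. If $m=0$ we are done. Otherwise, Lemma~\ref{lem:bigon} replaces $\Gamma_m$ by an inserted source followed by $Z_m$, and Lemma~\ref{lem:source} shows that the result is normal.
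\end{proof}

\begin{corollary}\label{cor:normal}
A closed graded front with no crossing of degree less than $-1$ is normal. A closed nonnegative front with $n$ left cusps is strongly normal of width $n$.
\end{corollary}

\begin{proof}
Build the front from left to right, starting with the empty tangle. Right cusps and crossings of nonnegative degree can simply be appended. For a left cusp use Lemma~\ref{lem:source}. For a crossing of degree $-1$ use Proposition~\ref{prop:ascend}, with $E$ a single strand.
\end{proof}

\section{Braiding of Legendrian Links}\label{sec:braiding}

A normal front may have sources of many levels. We use Lemma~\ref{lem:flip} to lower the top level until only one remains.

\begin{proposition}\label{prop:braid}
A closed normal front of width $n$ is Legendrian isotopic, as an oriented link, to $\La(\beta)$ for some $\beta\in\Br_n^+$. If it is strongly normal, then it is isotopic to $\La(\beta\Delta)$ for some $\beta\in\Br_n^+$.
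\end{proposition}

\begin{proof}
Put $\gamma=1$ in the normal case and $\gamma=\Delta$ in the strongly normal case. Write the front as $F\cong AW$. Let the top source of $A$ have level $M$ and width $p$. By Lemma~\ref{lem:nest},
\[
A\cong\bigl(L_p(1_p\otimes\gamma)\bigr)\otimes A',
\]
where $A'$ is a stack with all levels less than $M$. We use induction on the difference between $M$ and the lowest level of $A$.

Call the $p$ strands of potential $M+1$ \dfn{high}. All other strands have potential at most $M$. The high strands end at the right cusps of level $M$.

\smallskip
\emph{Step 1: moving the right cusps of level $M$ to the bottom.}
By Lemma~\ref{lem:right}, assume that all right cusps of $W$ come after its crossings. We treat the high strands in turn, from the lowest to the highest.

Let $t$ be the current high strand and $b$ the other strand of its right cusp. The strands between $t$ and $b$ are not high, and they are closed off among themselves by right cusps. By Lemma~\ref{lem:pass}, we may let $t$ descend across them before they are closed off, so that $t$ and $b$ become adjacent. Now use (R2) to move the cusp of $t$ and $b$ down, until it lies just above the cusps already treated. It passes only strands that are not high. All new crossings have nonnegative degree, since their descending strand has potential $M$ or $M+1$ and their ascending strand has potential at most $M$.

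In the end we have $W\cong W_1(K\otimes r^{\otimes p})$. Here $W_1$ is a nonnegative word of crossings, and $K$ consists of right cusps of level less than $M$.

\smallskip
\emph{Step 2: separating the high strands.}
Write $W_1\cong P\Sigma$ as in Lemma~\ref{lem:sort}. We have $P\cong P_1\otimes P_2$, where $P_1$ is a braid on the high strands. The high strands do not cross each other in $\Sigma$. We may therefore perform the crossings of $\Sigma$ in the following order:
\begin{enumerate}
\item[(i)] the crossings that involve no high strand, which form a braid $1_p\otimes\Sigma_0$;
\item[(ii)] the descent of all high strands across the strands that enter $K$;
\item[(iii)] the crossings of the high strands with the bottom $p$ strands.
\end{enumerate}
The crossings (iii), followed by $r^{\otimes p}$, form $R_p$. By Lemma~\ref{lem:pass}, we can remove the crossings (ii) by closing off the strands of $K$ earlier. The reflection of Lemma~\ref{lem:slide} gives $(P_1\otimes 1_p)R_p\cong(1_p\otimes P_1^*)R_p$. Altogether,
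\begin{equation}\label{eq:satellite}
F\cong L_p(1_p\otimes T)R_p,\qquad T=\gamma\,(1_p\otimes A')\,W',
\end{equation}
where $W'=P_2\Sigma_0(K\otimes 1_p)P_1^*$ is nonnegative and has no left cusps. All strands of $T$ have potential at most $M$, and its ends have potential $M$.

\smallskip
\emph{Step 3: the case of one level.}
If $A'$ is empty, then $p=n$ and $K$ is empty. So $T=\gamma W'$ is a positive braid, with all strands oriented in the same direction. If they point to the left, reflect the front, which is an isotopy by Lemma~\ref{lem:flip}. Since $\Delta^*=\Delta$ and $\Delta\Br_n^+=\Br_n^+\Delta$, we obtain $\La(\beta\gamma)$ with $\beta\in\Br_n^+$.

\smallskip
\emph{Step 4: lowering the top level.}
Suppose that $A'$ is not empty. By \eqref{eq:satellite} and Lemma~\ref{lem:flip}, $F$ is isotopic as an oriented link to
\[
F'=L_p(T\otimes 1_p)R_p
=L_p(\gamma\otimes 1_p)\cdot(1_p\otimes A'\otimes 1_p)\cdot(W'\otimes 1_p)R_p .
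\]
Grade $F'$ by keeping the potential on $T$ and giving the $p$ bottom strands potential $M-1$.

The first factor is a source of level $M-1$. In the strongly normal case it is a nested source, by Lemma~\ref{lem:slide}. The second factor inserts the sources of $A'$, whose levels are at most $M-1$. The last factor is nonnegative and has no left cusps. By Lemma~\ref{lem:source}, $F'$ is normal, or strongly normal, of width $n$. Its top level is $M-1$ and its lowest level is that of $A$, so the inductive hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The defining front of $\La(\beta)$ shows that (1) implies (2), and (2) clearly implies (3). By Corollary~\ref{cor:normal} and Proposition~\ref{prop:braid}, (3) implies (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonneg}]
Write $\beta\Delta=\Delta\beta'$ with $\beta'$ positive. By Lemma~\ref{lem:nest},
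\begin{equation}\label{eq:halftwist}
\La(\beta\Delta)\cong N_n(1_n\otimes\beta')R_n,
\end{equation}
and this front is nonnegative. The converse, including the number of strands, follows from Corollary~\ref{cor:normal} and Proposition~\ref{prop:braid}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:garside}]
A braid $b\in\Br_n$ has $\inf b\geq-2$ exactly when $b\Delta^2$ is positive. It has $\inf b\geq -1$ exactly when $b\Delta^2\in\Br_n^+\Delta$. In either case $\La(b\Delta^2)$ represents the closure of $b$ and has $\tb=|b|-n$. Now apply Theorems~\ref{thm:main} and~\ref{thm:nonneg}.
\end{proof}

\begin{corollary}\label{cor:stab}
Suppose that every component of $\La$ has rotation number zero. After finitely many double stabilizations $S_+S_-$ of its components, $\La$ is isotopic to $\La(\beta\Delta)$ for a positive braid $\beta$.
\end{corollary}

\begin{proof}
Choose a graded front. At each crossing of negative degree, add $j$ zigzags to the descending strand just before the crossing so as to raise its potential by $2j$. Add $j$ opposite zigzags just after the crossing. This is a $j$-fold double stabilization, and it creates no crossings. For large $j$ the front is nonnegative, so Theorem~\ref{thm:nonneg} applies.
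\end{proof}

\section{Weave Fillability of Positive Links}\label{sec:weaves}

We first detect the Demazure product by rulings. The argument is close to that of \cite[Lemma 5.1]{HughesMa}.

\begin{lemma}\label{lem:demazure}
If $\La(\beta\Delta)$ has an oriented ruling, then $\delta(\beta)=w_0$.
\end{lemma}

\begin{proof}
By (F1), the front \eqref{eq:halftwist} has an oriented ruling. The crossings of $R_n$ have odd degree, so they are not switches. Consider the eye that begins at the $j$th left cusp, counted from the outside. Its upper path meets no switch and ends at the $j$th right cusp from the top. Its lower path therefore enters $\beta'$ in position $n+1-j$ and leaves it in position $j$. Hence the crossings of $\beta'$ that are not switches form a subword with permutation $w_0$, and $\delta(\beta')=w_0$. Since $\beta$ is obtained from $\beta'$ by $\sigma_i\mapsto\sigma_{n-i}$, we also have $\delta(\beta)=w_0$.
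\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weave}]
By Theorem~\ref{thm:nonneg} we have $\La\cong\La(\beta\Delta)$. Lemma~\ref{lem:demazure} and (F3) give the filling. The last statement follows from (F2).
\end{proof}

To treat positive links we need fronts of a special shape. They are due to Yokota and Tanaka \cite{Yokota,Tanaka}; see also \cite[Lemma 3.1]{HaydenSabloff}. We give a proof that keeps track of the Seifert circles. It uses diagrams of the kind introduced in \cite{Ng05,Kalman}, and a form of the upward planarity of bipartite graphs \cite{DLR}.

\begin{lemma}\label{lem:posfront}
A link that has a positive diagram with $s$ Seifert circles has a front with $s$ left cusps in which every Seifert circle is an eye and both strands at every crossing point to the right.
\end{lemma}

\begin{proof}
Let $G$ be a connected bipartite graph in $S^2$, let $v$ be a black vertex, and choose a corner at $v$. We claim that $G$ can be drawn, with the same cyclic order of edges at each vertex, so that:
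\begin{itemize}
\item the vertices are disjoint horizontal segments;
\item the edges are disjoint vertical segments, each running up from a black vertex to a white one and meeting no other vertex;
\item the rest of the drawing lies directly above $v$, and the ends of $v$ lie in the chosen corner.
\end{itemize}

Order the edges at $v$ linearly by cutting at the chosen corner. If $v$ is the only black vertex, the white vertices give a noncrossing partition of these edges. We draw each white vertex as a segment spanning its block, with inner blocks lower than outer ones.

If there are other black vertices, some white vertex has two consecutive edges leading to $v$ and to a black vertex $v'\neq v$. Merge $v'$ into $v$ across the face between these edges, and draw the resulting graph by induction. The edges of $v'$ are consecutive along $v$, so we can transfer them to a short new segment just above $v$. This proves the claim. Rotating by $\pi$ gives the corresponding claim for a white vertex $v$.

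Now take a positive diagram in $S^2$, which we may assume is connected. Each complementary region of its Seifert circles determines a connected graph. The vertices are the boundary circles of the region, and the edges are the crossings in it. Color a circle black if the region lies to its left, and white otherwise. Every edge joins circles of different colors.

Draw one circle as an eye with a horizontal strand pointing to the right, and call this its active strand. Suppose that a circle has been drawn but a region next to it has not. Use the claim to draw the graph of that region in a thin strip along the appropriate side of the active strand. The chosen corner is the one containing the other strand of the eye. Reparametrize the strip horizontally, so that the edges on the two sides of the active strand alternate as they do in the diagram. Each new segment is the active strand of a new circle. Complete it to a thin eye on the side away from the region just drawn.

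The regions and circles form a tree, so this process draws the whole diagram. Finally, replace each vertical edge by a crossing of the two active strands that it joins. Both point to the right, so the crossing is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Take the front of Lemma~\ref{lem:posfront}. Give every arc that points to the right potential $0$. An arc that points to the left has no crossings and is the top or the bottom of an eye; give it potential $1$ or $-1$ accordingly. This is a Maslov potential for which every crossing has degree zero.

By Theorem~\ref{thm:nonneg}, the front is isotopic to $\La(\beta\Delta)$ with $\beta\in\Br_s^+$. Hence $K$ is the closure of $\beta\Delta^{-1}$. Any two Seifert circles are nested or disjoint, so switching at all crossings gives an oriented ruling. The remaining statements follow from Lemma~\ref{lem:demazure}, (F2) and (F3).
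\end{proof}

\section{Fillable Links That Are Not $(-1)$-Closures}\label{sec:examples}

The defining front of a $(-1)$-closure gives two obstructions.

\begin{lemma}\label{lem:obstruction}
Every component of a $(-1)$-closure has rotation number zero. A knot that is a $(-1)$-closure has equally many oriented and graded rulings.
\end{lemma}

\begin{proof}
The front of $\La(\beta)$ has a Maslov potential, and all of its crossings of even degree have degree zero. Apply (F1).
\end{proof}

Let $J$ be a Legendrian knot. Its \dfn{Legendrian Whitehead double} $\Wh(J)$ is obtained from the $2$-copy of $J$ by inserting the clasp $\ell_2x_1x_3r_2$ into a pair of parallel strands. The two copies are then oppositely oriented. The knot $\Wh(J)$ has an orientable exact filling of genus one \cite[Proposition 5.1]{BST}. Indeed, pinching the $2$-copy next to the clasp and retracting the doubled arc leaves the max-tb positive Hopf link.

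\begin{proposition}\label{prop:whitehead}
If $\rot(J)\neq0$, then $\Wh(J)$ is not the $(-1)$-closure of a positive braid.
\end{proposition}

\begin{proof}
Cut $J$ open at the clasp and choose a Maslov potential $\mu$ on the resulting arc. Its values at the two ends differ by $\pm2\rot(J)$. Use $\mu+1$ on the upper copy and $\mu$ on the lower copy. This extends to a Maslov potential on $\Wh(J)$. The two clasp crossings have degrees $2\rot(J)$ and $-2\rot(J)$. Each cusp of $J$ contributes one crossing, which has degree zero.

Switch at the two clasp crossings and at the crossings that come from cusps. Each arc of $J$ between consecutive cusps gives a thin eye, and the clasp gives a small eye inside one of these. The eyes are disjoint near the switches that come from cusps, and nested near the clasp. So we have a normal ruling that is oriented but not graded. Every graded ruling is oriented, so the two counts in Lemma~\ref{lem:obstruction} differ.
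\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Apply Proposition~\ref{prop:whitehead} to the $k$-fold positive stabilization of the max-tb unknot, for $k\geq1$. This gives orientably fillable representatives of pairwise distinct twist knots, none of which is a $(-1)$-closure. For $k=1$ we get one of Chekanov's $m(5_2)$ knots \cite{Chekanov}.

For the second statement, let $J$ be a max-tb left-handed trefoil. By \cite{EtnyreHonda}, every such knot has $\tb=-6$ and $\rot=\pm1$. Let $\La$ be the $2$-copy of $J$ with its components oppositely oriented. Their linking number is $6$, so $\tb(\La)=0$. One oriented pinch turns $\La$ into a doubled arc, which is the max-tb unknot. So $\La$ is filled by an annulus.

Any Legendrian $\La_1\cup\La_2$ of the same oriented link type has
\[
\tb(\La_1\cup\La_2)=\tb(\La_1)+\tb(\La_2)+12\leq0 .
\]
A max-tb representative therefore has $\tb(\La_1)=\tb(\La_2)=-6$. Both components then have rotation number $\pm1$, and Lemma~\ref{lem:obstruction} shows that the link is not a $(-1)$-closure.
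\end{proof}

\end{document}
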